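# The global attractor conjecture with diffusion and with delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every renormalised solution of a complex balanced mass-action reaction–diffusion system, with all species initially present, converges exponentially in $L^\infty$ to the positive equilibrium. Boundary equilibria are allowed. The dimension, the reaction orders and the positive diffusion coefficients are arbitrary. We also prove global convergence for complex balanced systems with arbitrary time delays, answering a question of Lipták, Hangos, Pituk and Szederkényi. One ingredient is that every renormalised solution of an entropy-dissipating system is uniformly bounded after a finite time, whatever the growth of the nonlinearity.

## 1. Introduction

### 1.1 The problem

A *network* is a finite list of reactions $y_r\to y_r'$ with rates $\kappa_r>0$ and complexes $y_r,y_r'\in(\{0\}\cup[1,\infty))^N$. Put
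$$f(u)=\sum_r\kappa_ru^{y_r}(y_r'-y_r),\qquad u^y=\prod_iu_i^{y_i},\qquad S=\operatorname{span}\{y_r'-y_r\},$$
with $0^0=1$. An *equilibrium* is a zero of $f$. The network is *weakly reversible* if every reaction lies on a directed cycle. It is *complex balanced* at $u^\circ\in(0,\infty)^N$ if
$$\sum_r\kappa_r(u^\circ)^{y_r}\big(\varphi(y_r')-\varphi(y_r)\big)=0\quad\text{for every function $\varphi$ on the complexes.}\tag{1.1}$$
Complex balance implies weak reversibility [13].

Let $\Omega\subset\mathbb R^n$ be a bounded connected Lipschitz domain, scaled so that $|\Omega|=1$. Write $\bar v=\int_\Omega v$, and let $d_i>0$. With homogeneous Neumann conditions, we study
$$\partial_tu_i-d_i\Delta u_i=f_i(u),\qquad u(0)=u_0.\tag{1.2}$$
For (1.2) we always assume that $u_0\ge0$ has finite entropy, that is, $u_{0,i}\log u_{0,i}\in L^1(\Omega)$. Global classical or weak solutions are not known to exist in general. Fischer [10] proved that global *renormalised* solutions exist; their definition is recalled in Section 2.

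The global attractor conjecture for (1.2) asserts that solutions converge to the positive equilibrium in $\bar u_0+S$. The difficulty is the possible presence of equilibria on the boundary of the orthant.

### 1.2 Previous results

**Ordinary differential equations.** Horn's original conjecture concerns $\dot u=f(u)$. After many partial results, such as [2], general proofs were given in preprints of Craciun [4] and OpenAI [18]. The persistence theorem of [18] has been formally verified. These works treat neither diffusion nor delay.

**Diffusion.** Desvillettes, Fellner and Tang [7] proved exponential convergence when there are no boundary equilibria, and stated the general case as an open problem. Fellner and Tang [9] obtained $L^1$ convergence of all renormalised solutions under the same hypothesis. For systems with boundary equilibria, their theorem assumes an inequality along the trajectory. Such systems have otherwise been treated for special networks [5, 7, 9], or with large diffusion [6]. The problem is still listed as open in [1].

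**Regularity.** Boundedness is known for quadratic and slightly superquadratic systems [3, 8], and for nearly equal or large diffusion coefficients [6]. It is also known near equilibrium, under restrictions on the dimension and the order [20].

**Delay.** Lipták, Hangos, Pituk and Szederkényi [17] proved that a delayed complex balanced system is locally asymptotically stable in each compatibility class. They asked whether the stability is global. Persistence has since been proved under structural conditions on the network [14, 21, 22].

### 1.3 New results

Call a set $J$ of species *closed* if $\operatorname{supp}y_r\subset J$ implies $\operatorname{supp}y_r'\subset J$. Call a set *generating* if the only closed set containing it is $\{1,\dots,N\}$. The set of all species is always generating.

**Theorem 1.** *Let the network be complex balanced, and let $\{i:\bar u_{0,i}>0\}$ be generating. Then $\bar u_0+S$ contains a unique positive equilibrium $u^*$. For every renormalised solution of (1.2) there are $T,C<\infty$ such that*
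$$\|u(t)-u^*\|_{L^\infty(\Omega)}\le Ce^{-\lambda t}\qquad\text{for a.e. }t\ge T.$$
*The rate $\lambda>0$ depends only on $u^*$, the network, $\Omega$ and the $d_i$.*

The hypothesis on $u_0$ is necessary. If the species initially present lie in a proper closed set $J$, then [10], applied to the species in $J$, gives a solution whose other components vanish forever.

The next theorem holds for any locally Lipschitz $f:[0,\infty)^N\to\mathbb R^N$ satisfying, for some $u^\circ\in(0,\infty)^N$,
$$f_i(u)\ge0\ \text{ if }u_i=0,\qquad \sum_if_i(u)\log\frac{u_i}{u_i^\circ}\le0\ \text{ on }(0,\infty)^N.\tag{1.3}$$

**Theorem 2.** *Assume (1.3), and let $u$ be a renormalised solution of (1.2).*

*(a) For every $i$ and a.e. $t>0$, $\;|\{u_i(t)=0\}|\le|\{u_{0,i}=0\}|$.*

*(b) There is $T<\infty$ such that $u\in L^\infty((T,\infty)\times\Omega)^N$.*

Now give each reaction a delay $\tau_r\in[0,\tau]$. With Neumann conditions, consider
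$$\partial_tu_i-d_i\Delta u_i=F_i:=\sum_r\kappa_r\big[y'_{r,i}\,u(t-\tau_r)^{y_r}-y_{r,i}\,u(t)^{y_r}\big].\tag{1.4}$$
A *bounded solution* is a function $u\in C([-\tau,\infty);L^2(\Omega)^N)$ that solves (1.4) weakly for $t>0$ and satisfies $0\le u_i\le B$ for some constant $B$. Following [17], define
$$w(t)=\bar u(t)+\sum_r\kappa_r\,y_r\int_{t-\tau_r}^t\overline{u(s)^{y_r}}\,ds,\qquad W(x)=x+\sum_r\kappa_r\tau_r\,x^{y_r}y_r.\tag{1.5}$$

**Theorem 3.** *Let $u$ be a bounded solution of (1.4), and let $\{i:\bar u_i(0)>0\}$ be generating.*

*(a) If the network is weakly reversible, there are $c,t_1>0$ such that $u_i\ge c$ on $[t_1,\infty)\times\Omega$ for all $i$.*

*(b) If it is complex balanced, there is a unique positive equilibrium $u^*$ with $W(u^*)\in w(0)+S$, and $u(t)\to u^*$ exponentially in $L^\infty$. The rate depends only on $u^*$, $\Omega$ and the coefficients of (1.4).*

**Corollary 4.** *For a complex balanced network and arbitrary delays, consider*
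$$\dot x(t)=\sum_r\kappa_r\big[x(t-\tau_r)^{y_r}y_r'-x(t)^{y_r}y_r\big].$$
*Every solution with continuous nonnegative history and $x(0)\in(0,\infty)^N$ is global. It converges exponentially to the unique positive equilibrium $x^*$ with $W(x^*)\in w(0)+S$.*

This answers the question of [17]. We make no claim about regularity or uniqueness of renormalised solutions before the time $T$.

### 1.4 Method

Our Lyapunov functional is of the type that Perasso and Richard [19] used for a delayed Lotka–Volterra system. They build a functional from $g(x)=x-1-\log x$ and a memory integral. Its dissipation is $g$ of a ratio of delayed and present values. Where the dissipation vanishes, the infinite-dimensional problem becomes an ODE, and a theorem about that ODE decides which limits can occur.

In [19] the functional blows up at the boundary of the orthant, so persistence is automatic. For reaction networks the corresponding functional [17] stays finite there. We prove persistence by a reduction to an ODE *along the orbit itself*. A Harnack inequality (Proposition 8) shows that the vector $w(t)$ solves an undelayed mass-action ODE whose rates are bounded above and below. The recent ODE persistence theorem then applies. Theorem 2 makes this argument available for renormalised solutions.

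We use the ODE theorem in the following form.

**Proposition 5** ([4]; cf. [18]). *Let the network be weakly reversible. Let $w:[0,\infty)\to(0,\infty)^N$ be a bounded $C^1$ solution of*
$$\dot w=\sum_rk_r(t)\,w^{y_r}(y_r'-y_r),\qquad K^{-1}\le k_r(t)\le K.$$
*Then $\inf_{t,i}w_i(t)>0$.*

Both sources are preprints, and [18] is stated for constant rates. We therefore include a proof by the method of [18] in the appendix.

## 2. Renormalised solutions: proof of Theorem 2

Assume (1.3). Fix a smooth nonincreasing function $\eta$ with $\eta=1$ on $(-\infty,1]$ and $\eta=0$ on $[2,\infty)$. Put $d_*=\min_id_i$.

### 2.1 A chain rule

A renormalised solution [10, 11] is a nonnegative $u$ with $u_i\in L^\infty_{\rm loc}([0,\infty);L^1)$ and $\sqrt{u_i}\in L^2_{\rm loc}([0,\infty);H^1)$ that has the following property. For each smooth $\xi$ on $[0,\infty)^N$ with compactly supported gradient, $\xi(u)$ satisfies weakly the equation given by the formal chain rule.

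We need only the test function $1$. It gives, for a.e. $t$,
$$\int_\Omega\xi(u(t))-\int_\Omega\xi(u_0)=\int_0^t\!\!\int_\Omega\big(\nabla\xi\cdot f-Q_\xi\big),\qquad Q_\xi=\sum_{i,j}d_i\,\partial_{ij}\xi(u)\,\nabla u_i\cdot\nabla u_j.\tag{2.1}$$
By mollification, $\xi\in C^2$ suffices.

Write $z_i=2\nabla\sqrt{u_i}$ and $|z|^2=\sum_i|z_i|^2$, so that $\nabla u_i=\sqrt{u_i}\,z_i$. We have $z_i=0$ a.e. on $\{u_i=0\}$, and terms containing $\nabla u_i$ are read as zero there. Put
$$H(u)=\sum_i\Big(u_i\log\frac{u_i}{u^\circ_i}-u_i+u_i^\circ\Big),\qquad\Lambda=\sum_i\Big|\log\frac{u_i}{u_i^\circ}\Big|\,|\nabla u_i|.$$
By Cauchy–Schwarz,
$$\Lambda^2\le C\,(e+H)\log(e+H)\,|z|^2.\tag{2.2}$$

For $0<\delta\le\frac12$, let $H_\delta(u)=H(u_1+\delta,\dots,u_N+\delta)$ and $R_\delta=-\nabla H_\delta\cdot f$. On a bounded set of values of $u$, we can write $f_i=p_i-Cu_i$ with $p_i\ge0$. The contribution of $p_i$ to $R_\delta$ increases as $\delta\downarrow0$. The contribution of $Cu_i$ is bounded and converges. So $R=\lim_{\delta\to0}R_\delta$ exists, and on bounded sets
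$$-C\delta|\log\delta|\le R_\delta\le R+C.\tag{2.3}$$
The lower bound follows from (1.3) at the shifted point and the Lipschitz property of $f$. Thus $R$ takes values in $[0,\infty]$.

**Lemma 6.** *Let $G(u,h)$ be $C^2$, and constant on $\{|u|\ge L\}$ or on $\{h\ge L\}$ for some $L$. Then (2.1) holds for $\xi=G(u,H(u))$, with $\nabla H\cdot f$ read as $-R$. Moreover, for a.e. $t$,*
$$\int_\Omega H(u(t))+\int_0^t\!\!\int_\Omega\Big(\sum_id_i|z_i|^2+R(u)\Big)=\int_\Omega H(u_0).\tag{2.4}$$

The inequality "$\le$" in (2.4) is [11, Proposition 5].

*Proof.* Apply (2.1) to $\xi_\delta=G(u,H_\delta(u))$ along a sequence $\delta\to0$. The gradients of the $\xi_\delta$ are supported in a common bounded set. The coefficients $\sqrt{u_iu_j}\,\partial_{ij}\xi_\delta$ are uniformly bounded, and they converge where $u_iu_j>0$. Hence $Q_{\xi_\delta}\to Q_\xi$ in $L^1((0,t)\times\Omega)$.

First take
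$$G=T_k(h):=\int_0^h\eta\big(\log\log(e+s)-k\big)\,ds.$$
Then (2.1) bounds $\int_0^t\!\int T_k'(H_\delta)R_\delta$ uniformly in $\delta$. Since $k$ is arbitrary, (2.3) and Fatou's lemma show that $R(u)1_{\{|u|\le L\}}$ is integrable on $(0,t)\times\Omega$ for every $L$. For general $G$, (2.3) now permits dominated convergence in the reaction term. This proves the first assertion.

For $\xi=T_k(H)$, (2.2) gives
$$\Big|Q_\xi-T_k'(H)\sum_id_i|z_i|^2\Big|\le C|T_k''(H)|\Lambda^2\le C|z|^2\,1_{\{\log\log(e+H)\ge k\}}.$$
The right side tends to zero in $L^1((0,t)\times\Omega)$. Since $T_k'\uparrow1$, monotone convergence gives (2.4). ∎

In particular, $|z|^2$ and $R(u)$ are integrable on $(0,\infty)\times\Omega$, and $u\in L^\infty(0,\infty;L^1)$.

### 2.2 Proof of Theorem 2(a)

Fix $i$, $\varepsilon>0$ and $L\ge2$. Apply Lemma 6 to
$$\xi=\chi(H)\beta(u_i),\qquad\chi(h)=\eta(h/L)^2,\qquad\beta(s)=\frac{\varepsilon}{s+\varepsilon}.$$
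We have $0<\beta\le1$, $\beta'<0$ and $(\beta')^2\le\beta''$. The function $Q_\xi$ vanishes where $H>2L$. Elsewhere, Young's inequality and (2.2) give
$$Q_\xi\ge d_i\chi\beta''|\nabla u_i|^2-\frac CL\sqrt\chi\,|\beta'|\,|\nabla u_i|\,\Lambda-\frac CL|z|^2-\frac C{L^2}\Lambda^2\ge-\frac{C\log L}{L}|z|^2.$$
Here $C$ is independent of $\varepsilon$ and $L$. Since $f_i\ge-C_Lu_i$ on $\{H\le2L\}$,
$$\nabla\xi\cdot f=\chi\beta'f_i-\beta\chi'R\le C_L\,u_i|\beta'(u_i)|+\frac CLR.$$

As $\varepsilon\to0$, we have $\beta(s)\to1_{\{s=0\}}$ and $s|\beta'(s)|\to0$, pointwise and boundedly on $[0,\infty)$. Using (2.4), we obtain for a.e. $t$
$$\int_{\{u_i(t)=0\}}\chi(H(u(t)))\le|\{u_{0,i}=0\}|+\frac{C\log L}L\int_\Omega H(u_0).$$
Let $L\to\infty$ along a sequence. ∎

### 2.3 A truncated entropy

Let $U=\max_iu_i$ and $q=1+2/n$. Fix $M\ge1$ so large that
$$H(u)\ge U\ \text{ whenever }U\ge M,\qquad M\ge8\operatorname*{ess\,sup}_t\int_\Omega U(t).\tag{2.5}$$
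In the rest of this section, constants may depend on $M$. They do not depend on the level $m\in[M,M+1]$.

We construct a function $\Psi_m$ that vanishes for $U\le m$, equals $H$ for large $u$, and is dissipated by the diffusion even though the $d_i$ differ.

Choose a convex $\psi\in C^2(\mathbb R)$ with $\psi(s)=s_+^3$ for $s\le1$ and $\psi$ affine for $s\ge2$. Choose a smooth nondecreasing $\Theta$ with $\Theta(s)=s$ on $[0,\frac12]$ and $\Theta=1$ on $[1,\infty)$. Define
$$\sigma=\sum_i\psi(u_i-m),\qquad\theta_m=\Theta(\sigma),\qquad\rho=\eta\Big(\frac1K\log\Big(1+\sum_iu_i\Big)\Big),$$
$$\Psi_m=\theta_mH+A\rho\sigma.$$
The logarithmic cutoff $\rho$ is borrowed from [11]. We choose $A$ first. We then choose $K\ge1$, at least so large that $\rho=1$ near $[0,M+2]^N$. We claim that for suitable $A$ and $K$,
$$Q_{\Psi_m}\ge\tfrac12d_*\theta_m|z|^2.\tag{2.6}$$

*The region $\sigma<1$.* Here $s_i:=(u_i-m)_+<1$, $\rho=1$, and $\sigma=\sum s_i^3\le2\theta_m$. Put $Z=\sum_is_i|\nabla u_i|^2$. Then
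$$Q_\sigma\ge6d_*Z,\qquad\sum_is_i^2|\nabla u_i|\le\sqrt{\sigma Z}.$$
The second inequality gives $|Q_{\theta_m}|\le CZ$. In this region $H\le C$ and $\Lambda\le C|z|$. So the cross terms in $Q_{\theta_mH}$ are bounded by $C\sqrt{\theta_mZ}\,|z|$. Thus, with $C$ independent of $A$ and $K$,
$$Q_{\Psi_m}\ge d_*\theta_m|z|^2-C\sqrt{\theta_mZ}\,|z|-CZ+6Ad_*Z.$$
Young's inequality gives (2.6) for large $A$.

*The region $\sigma\ge1$.* Here $\theta_m=1$, and its first and second derivatives vanish. We have $Q_\sigma\ge0$, $\sigma\le C|u|$ and $|\partial_i\sigma|\le C$. Also
$$|\partial_i\rho|\le\frac{C}{K(1+|u|)},\qquad|\partial_{ij}\rho|\le\frac C{K(1+|u|)^2},\qquad\sum_i|\nabla u_i|^2\le|u|\,|z|^2.$$
Hence $Q_{\Psi_m}\ge(d_*-CA/K)|z|^2$. Taking $K$ large proves (2.6).

Now fix $A$ and $K$. By (2.5) and the definition of $\Psi_m$,
$$\theta_mU\le\Psi_m\le CU^q\,1_{\{U>m\}}.\tag{2.7}$$
The vector $H\nabla\theta_m+A\nabla(\rho\sigma)$ is bounded. It vanishes for $U\le m$ and outside a fixed bounded set. Therefore, whatever the growth of $f$,
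$$\nabla\Psi_m\cdot f=-\theta_mR+\big(H\nabla\theta_m+A\nabla(\rho\sigma)\big)\cdot f\le C\,1_{\{U>m\}}.$$

Lemma 6 applies to $\Psi_m-H=(\theta_m-1)H+A\rho\sigma$. Adding (2.4), we see that $E_m(t)=\int_\Omega\Psi_m(u(t))$ agrees a.e. with an absolutely continuous function, and
$$E_m'+\frac{d_*}2\int_\Omega\theta_m|z|^2\le C\,|\{U(t)>m\}|.\tag{2.8}$$

### 2.4 Proof of Theorem 2(b)

We use De Giorgi's iteration, with the Gagliardo–Nirenberg inequality
$$\int_\Omega|v|^{2q}\le C\|v\|_{H^1}^2\|v\|_2^{4/n}.\tag{2.9}$$
Fix $T\ge0$. All constants below are independent of $T$. For $k\ge0$ set
$$m_k=M+1-2^{-k},\qquad\mu_k=\tfrac12(m_k+m_{k+1}),\qquad t_k=T+1-2^{-k},$$
$$v_k=(\sqrt U-\sqrt{\mu_k})_+,\qquad Y_k=\int_{t_k}^{T+2}\!\!\int_\Omega U^q\,1_{\{U>m_k\}}.$$

*The first term is small.* Let $v=(\sqrt U-\frac12\sqrt M)_+$. Since $\sqrt U=\max_i\sqrt{u_i}$, we have $|\nabla v|\le|z|$. By (2.5), $v(t)$ vanishes on at least half of $\Omega$. Poincaré's inequality then gives $\|v\|_{H^1}\le C\|\nabla v\|_2$. Also $\|v\|_2\le C$, and $\sqrt U\le2v$ on $\{U>M\}$. By (2.9),
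$$Y_0\le C\int_T^{T+2}\!\!\int_\Omega|z|^2\longrightarrow0\qquad(T\to\infty).\tag{2.10}$$

*The recursion.* On $\{U>\mu_k\}$ we have $\theta_{m_k}\ge c\,8^{-k}$. Hence
$$v_k^2\le C8^k\Psi_{m_k},\qquad|\nabla v_k|^2\le C8^k\theta_{m_k}|z|^2.$$
By (2.7), some $s\in(t_k,t_{k+1})$ has $E_{m_k}(s)\le C2^kY_k$. Integrating (2.8) from $s$ gives
$$\operatorname*{ess\,sup}_{(t_{k+1},T+2)}\|v_k\|_2^2+\int_{t_{k+1}}^{T+2}\|\nabla v_k\|_2^2\le C\,16^kY_k.$$
On $\{U>m_{k+1}\}$ we have $\sqrt U\le C2^kv_k$. Thus (2.9) yields
$$Y_{k+1}\le C\,64^{qk}\,Y_k^{q}.$$

Since $q>1$, there is $\varepsilon_0>0$ such that $Y_0\le\varepsilon_0$ implies $Y_k\to0$ [16, Ch. II, Lemma 5.6]. In that case $U\le M+1$ a.e. on $(T+1,T+2)\times\Omega$. By (2.10), this holds for every sufficiently large $T$. ∎

## 3. Reduction to an ODE: proof of Theorem 3(a)

Let $P_i(t)$ be the Neumann semigroup of $d_i\Delta$. It preserves positivity, constants and means. On a bounded Lipschitz domain it satisfies
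$$\|P_i(t)\|_{L^p\to L^{\tilde p}}\le Ct^{-\frac n2(1/p-1/\tilde p)}\qquad(0<t\le1,\ 1\le p\le\tilde p\le\infty);$$
see [12, §2.4]. Together with the spectral gap in $L^2$, this gives $\|P_i(t)v-\bar v\|_\infty\le Ce^{-ct}\|v\|_1$ for $t\ge2$. So there is $\ell>0$ such that
$$P_i(t)v\ge\tfrac12\bar v\qquad\text{for all }v\ge0,\ t\ge\ell\text{ and all }i.\tag{3.1}$$

**Lemma 7.** *Let $b\ge0$. Let $(v_i)_{i\in I}$, with $I\subset\{1,\dots,N\}$, be bounded nonnegative functions in $C([s-\tau,s+L];L^2)$. Assume that $\|v_i\|_1\le b$ on $[s-\tau,s]$, and that for $s\le t_0\le t\le s+L$,*
$$v_i(t)\le P_i(t-t_0)v_i(t_0)+C_0\int_{t_0}^tP_i(t-t')\Big[b+\sum_jv_j(t')+\sum_{j,r}v_j(t'-\tau_r)\Big]dt'.$$
*Then $\|v_i(t)\|_\infty\le Cb$ for $s+n(\tau+1)\le t\le s+L$. The constant $C$ is independent of $b$, $s$ and $v$.*

*Proof.* Integrating over $\Omega$ and using Gronwall's inequality gives $\|v_i\|_1\le Cb$ on $[s-\tau,s+L]$.

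Suppose that $\|v_i\|_p\le Cb$ for all $i$ on $[s'-\tau,s+L]$, where $s'\ge s$. Let $1/\tilde p=1/p-1/n$ and take $t_0=t-1$. Since $(t-t')^{-1/2}$ is integrable, $\|v_i\|_{\tilde p}\le Cb$ on $[s'+1,s+L]$. This is the same assertion with $(\tilde p,s'+\tau+1)$ in place of $(p,s')$. After $n$ steps we reach $L^\infty$. ∎

Let $u$ be a bounded solution of (1.4). Nonzero stoichiometric coefficients are at least $1$, so
$$u^{y_r}\le Cu_j\qquad\text{whenever }y_{r,j}>0.\tag{3.2}$$
The loss term in $F_i$ is therefore at most $C_1u_i$. By Duhamel's formula, for every reaction $r$ and $t\ge s\ge0$,
$$u_i(t)\ge e^{-C_1(t-s)}\Big[P_i(t-s)u_i(s)+\kappa_ry'_{r,i}\int_s^tP_i(t-t')\,u(t'-\tau_r)^{y_r}\,dt'\Big].\tag{3.3}$$

The next proposition holds for every network. It compares each species with itself, even when different species have very different sizes.

**Proposition 8 (Harnack inequality).** *There are $t_1>0$ and $C\ge1$ with the following property. For every $t\ge t_1$ there is $a(t)\in[0,\infty)^N$ such that*
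$$C^{-1}a_i(t)\le u_i\le C\,a_i(t)\qquad\text{on }[t-\tau,t+1]\times\Omega,\quad i=1,\dots,N.\tag{3.4}$$
*If $\{i:\bar u_i(0)>0\}$ is generating, then all $a_i(t)$ are positive.*

*Proof.* Put $\omega=\ell+(n+1)(\tau+1)$ and $t_1=\tau+N\omega$. Given $t\ge t_1$, let $s_k=t-(N-k)\omega$.

We select the species one at a time, largest first, as in Dijkstra's algorithm. The claim at stage $k$ is that there are a set $J$ of $k$ species and numbers $a_j\ge0$, $j\in J$, with
$$C^{-1}a_j\le u_j\le Ca_j\quad\text{on }[s_k-\tau,t+1]\times\Omega,\qquad j\in J,\tag{3.5}$$
where $C$ is independent of $t$. Stage $0$ is empty, and stage $N$ is (3.4).

Assume the claim at stage $k<N$. Let $b$ be the largest of the following numbers:

1. $\bar u_i(s)$, for $i\notin J$ and $s\in[s_k-\tau,s_k]$;
2. $\prod_{j\in J}a_j^{y_{r,j}}$, for reactions with $\operatorname{supp}y_r\subset J$ and $\operatorname{supp}y_r'\not\subset J$.

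*Upper bound.* Consider a reaction that produces a species outside $J$. If $\operatorname{supp}y_r\subset J$, then (3.5) gives $u^{y_r}\le Cb$ on $[s_k-\tau,t+1]\times\Omega$. Otherwise (3.2) gives $u^{y_r}\le C\sum_{j\notin J}u_j$. Drop the loss terms and apply Lemma 7 to $(u_i)_{i\notin J}$, starting at $s_k$. This gives $u_i\le Cb$ on $[s_{k+1}-\tau,t+1]\times\Omega$ for every $i\notin J$.

*Lower bound.* If $b=\bar u_i(s)$ is of the first kind, use (3.1) and the first term in (3.3). If $b$ comes from a reaction $r$, choose $i\in\operatorname{supp}y_r'\setminus J$, and use (3.5) and the second term in (3.3) with $s=s_k$. In both cases we obtain one species $i\notin J$ with $u_i\ge cb$ on $[s_{k+1}-\tau,t+1]\times\Omega$.

Add this species to $J$, with $a_i=b$. The time intervals have bounded length and there are finitely many sets $J$, so the constants do not depend on $t$. This completes the induction.

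Finally, let $J_+=\{i:a_i(t)>0\}$. By the first term in (3.3), $J_+$ contains every $i$ with $\bar u_i(0)>0$. By the second term, applied on $[t,t+1]$, $J_+$ is closed. The last assertion follows. ∎

*Proof of Theorem 3(a).* Integrating (1.4) over $\Omega$ and differentiating (1.5) gives
$$\dot w(t)=\sum_r\kappa_r\,\overline{u(t-\tau_r)^{y_r}}\,(y_r'-y_r).\tag{3.6}$$
By (3.2) and (3.4), for $t\ge t_1$,
$$0<C^{-1}a_i(t)\le w_i(t)\le Ca_i(t).$$
Applying (3.4) again, we see that the functions
$$k_r(t)=\kappa_r\,\overline{u(t-\tau_r)^{y_r}}\big/w(t)^{y_r}$$
lie between two positive constants for $t\ge t_1$. So (3.6) is the equation in Proposition 5, and $w$ is bounded and positive. Hence $w_i\ge c$ on $[t_1,\infty)$. By (3.4), $u_i\ge c'>0$ on $[t_1,\infty)\times\Omega$. ∎

## 4. Convergence: proof of Theorem 3(b)

**The equilibrium.** Let the network be complex balanced at $u^\circ$. Since $w(t_1)$ is positive, the strictly convex function
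$$p\mapsto\sum_iu_i^\circ e^{p_i}+\sum_r\kappa_r\tau_r(u^\circ)^{y_r}e^{p\cdot y_r}-w(t_1)\cdot p$$
is coercive. Let $p^*$ be its minimiser on $S^\perp$, and put $u_i^*=u_i^\circ e^{p_i^*}$.

The first-order condition and (3.6) give $W(u^*)\in w(t)+S$ for all $t\ge0$. Since $p^*\cdot y_r=p^*\cdot y_r'$ for each $r$, the network is also complex balanced at $u^*$. The point $u^*$ depends only on the class $w(0)+S$. Uniqueness will therefore follow by applying the convergence result to constant solutions.

**The functional.** By part (a), $c\le u_i\le B$ for large $t$. We work at such times. Put
$$\nu_r=\kappa_r(u^*)^{y_r},\qquad\Phi(\alpha|\beta)=\alpha\,g(\beta/\alpha)=\alpha\log\frac\alpha\beta-\alpha+\beta,$$
$$V(t)=\int_\Omega\Big[\sum_i\Phi(u_i(t)|u_i^*)+\sum_r\nu_r\int_{t-\tau_r}^t\Phi\big((u(s)/u^*)^{y_r}\big|1\big)\,ds\Big].$$
Quotients and logarithms of vectors are taken componentwise. Write
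$$\alpha_r=(u(t-\tau_r)/u^*)^{y_r},\qquad\beta_r=(u(t)/u^*)^{y_r'},\qquad\gamma_r=(u(t)/u^*)^{y_r}.$$
Complex balance at $u^*$ gives $\sum\nu_r\gamma_r=\sum\nu_r\beta_r$ and $\sum\nu_r\gamma_ry_r=\sum\nu_r\beta_ry_r'$. Consequently,
$$F=\sum_r\nu_r(\alpha_r-\beta_r)y_r',\tag{4.1}$$
and
$$\begin{aligned}F\cdot\log\frac u{u^*}+\sum_r\nu_r\big[\Phi(\gamma_r|1)-\Phi(\alpha_r|1)\big]&=\sum_r\nu_r\Big[\alpha_r\log\frac{\beta_r}{\alpha_r}+\alpha_r-\gamma_r\Big]\\&=-\sum_r\nu_r\Phi(\alpha_r|\beta_r).\end{aligned}\tag{4.2}$$
Since $u$ takes values in a compact subset of $(0,\infty)^N$, the usual chain rule for weak solutions applies. It gives $V'=-D$, where
$$D=\int_\Omega\Big[\sum_id_i\frac{|\nabla u_i|^2}{u_i}+\sum_r\nu_r\Phi(\alpha_r|\beta_r)\Big]\ge c\Big(\|\nabla u\|_2^2+\sum_r\|\alpha_r-\beta_r\|_2^2\Big).\tag{4.3}$$

**The dissipation controls the functional.** Define
$$\Gamma(t)=D(t)+\sum_rD(t-\tau_r)+\int_{t-\tau}^tD.$$
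We show that $V(t)\le C\Gamma(t)$ for a.e. large $t$.

Put $x=\bar u(t)$ and $p=\log(x/u^*)$. By (4.1) and (4.3), $|\bar u'|^2\le CD$. Together with Poincaré's inequality, this gives
$$\|u(s)-x\|_2^2\le CD(s)+C\int_{t-\tau}^tD,\qquad t-\tau\le s\le t.\tag{4.4}$$
Monomials are Lipschitz on $[c,B]^N$. So (4.3) and (4.4) imply
$$|e^{p\cdot y_r}-e^{p\cdot y_r'}|\le C\sqrt\Gamma,\qquad|W(x)-w(t)|\le C\sqrt\Gamma.$$
The vector $p$ stays in a bounded set, and $w(t)-W(u^*)\in S$. Writing $\Pi$ for orthogonal projection, we get
$$|\Pi_Sp|\le C\sqrt\Gamma,\qquad\big|\Pi_{S^\perp}(W(x)-W(u^*))\big|\le C\sqrt\Gamma.$$
Also $|W(x)-W(u^*)|\le C|p|$. Splitting the scalar product along $S\oplus S^\perp$ gives
$$p\cdot(W(x)-W(u^*))\le C\sqrt\Gamma\,|p|.$$
On the other hand,
$$p\cdot(W(x)-W(u^*))=\sum_iu_i^*p_i(e^{p_i}-1)+\sum_r\nu_r\tau_r(p\cdot y_r)(e^{p\cdot y_r}-1)\ge c|p|^2.$$
Hence $|x-u^*|^2\le C\Gamma$. By (4.4),
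$$V(t)\le C\|u(t)-u^*\|_2^2+C\int_{t-\tau}^t\|u(s)-u^*\|_2^2\,ds\le C\,\Gamma(t).$$

**Conclusion.** Integrate the last inequality over $[t,t+1]$. Since $V$ is nonincreasing,
$$V(t+1)\le C\int_{t-\tau}^{t+1}D=C\big(V(t-\tau)-V(t+1)\big).$$
Thus $V(t+1)\le\frac C{1+C}V(t-\tau)$, and $V$ decays exponentially. So does $\|u(t)-u^*\|_2^2\le CV(t)$.

The reaction term is Lipschitz on bounded sets and vanishes at $u^*$. Lemma 7 therefore applies to $v_i=|u_i-u_i^*|$, with $L=n(\tau+1)$ and $b=\max_i\sup_{[s-\tau,s]}\|v_i\|_1$. This gives exponential decay in $L^\infty$.

In particular, $\frac12u_i^*\le u_i\le2u_i^*$ for large $t$. Repeating the argument with these bounds gives a rate that depends only on $u^*$, $\Omega$ and the coefficients. ∎

## 5. Proofs of Theorem 1 and Corollary 4

*Proof of Theorem 1.* The mass-action field $f$ is locally Lipschitz, and $f_i\ge0$ where $u_i=0$. Identity (4.2), with zero delays and $u^\circ$ in place of $u^*$, gives the entropy inequality in (1.3). So Theorem 2 applies, and $u$ is bounded after some time $T$.

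In the definition of a renormalised solution, choose $\xi$ equal to $u_i$ on a neighbourhood of the range of $u$ on $(T,\infty)\times\Omega$. This shows that $u$ is a weak solution there, with bounded right-hand side. In particular it has a representative that is continuous in $L^2$.

Every renormalised solution obeys the conservation laws: if $\zeta\cdot f\equiv0$, then $\zeta\cdot\bar u(t)=\zeta\cdot\bar u_0$ for a.e. $t$ [11, Proposition 6]. Hence $\bar u(t)\in\bar u_0+S$ for a.e. $t$. By Theorem 2(a), every species present initially is present at a.e. later time.

Choose a time after $T$ at which both properties hold. Apply Theorem 3(b) from that time, with $\tau=0$. ∎

*Proof of Corollary 4.* On each compact interval of existence, $\dot x_i\ge-Cx_i$, so $x(t)$ stays positive. Identity (4.2) holds with $u^\circ$ in place of $u^*$. It remains valid when delayed values vanish, with $\Phi(0|\beta)=\beta$.

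The corresponding functional $V$ is therefore nonincreasing, and $H(x(t))\le V(0)$. So $x$ is bounded and global. It is a spatially constant bounded solution of (1.4), and Theorem 3(b) applies. ∎

## Appendix. Proof of Proposition 5

The lemma below and its use are due to OpenAI [18, Lemma 2.1 and §3]. We give a condensed version that allows variable rates.

For $0<h<1$ and $p\in\mathbb R^d$, write $h^p=(h^{p_1},\dots,h^{p_d})$. A *label* is an affine function $x\mapsto\zeta\cdot x+c(h)$ whose slope $\zeta$ does not depend on $h$. A label in a finite family is *active at $p$* if, along some sequence $h\to0$, $p'\to p$ with $p'\in\mathbb R^d$, it is minimal in the family at $x=h^{p'}$.

**Lemma 9.** *Let $d\ge0$ and $t\ge0$, and let $E:[t,\infty)^d\to(0,\infty)$ be any function. There is a finite nonempty family of labels, with slopes in $[t,\infty)^d$ and offsets $o(h^t)$, such that every label active at a point $p\in[t,1]^d$ satisfies $|p-\zeta|_\infty<E(\zeta)$.*

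*Proof.* We use induction on $d$. For $d=0$, take the single label $0$.

*Step 1: a layer for each $s\ge t$.* For $k=d,d-1,\dots,1$, we define the labels of rank $k$ and then a number $\delta_k>0$.

The only label of rank $d$ is $s\sum_ix_i$, and we attach to it the set $B=\{1,\dots,d\}$. For $k<d$ and each $k$-element set $B$, apply the induction hypothesis to the coordinates outside $B$. Use $s+\delta_{k+1}$ in place of $t$, and use the tolerance $E$ with the coordinates in $B$ fixed at $s$. Extend the resulting slopes by $s$ on $B$, and subtract $h^{s+\delta_{k+1}}$ from the offsets. These are the labels of rank $k$.

Choose $\delta_k<E(\zeta)$ for all slopes $\zeta$ of rank $k$, with $\delta_k<\delta_{k+1}$ if $k<d$.

After subtracting $s\sum_ix_i$, the label of rank $d$ is $0$, and a label of rank $k<d$ is
$$\sum_{j\notin B}(\zeta_j-s)x_j-(1+o(1))h^{s+\delta_{k+1}},\qquad\zeta_j-s>0.\tag{A.1}$$

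Suppose that all $p_i\le1$, that $|\min_ip_i-s|\le\delta_1$, and that a label of rank $k$ with set $B$ is active at $p$ within this layer. We show that $|p-\zeta|_\infty<E(\zeta)$.

Comparison with the label of rank $d$ gives $p_j\ge s+\delta_{k+1}$ for $j\notin B$. By induction, $|p_j-\zeta_j|<E(\zeta)$ for these $j$. For $i\in B$ we have $p_i\ge s-\delta_k$, so it remains to show $p_i\le s+\delta_k$.

If this fails, the nested sets $B_l=\{j:p_j\le s+\delta_l\}$ satisfy $|B_1|\ge1$ and $|B_k|<k$. Let $l+1$ be the first index with $|B_{l+1}|<l+1$. Then $1\le l<k$ and $|B_{l+1}|=l$. For any label of rank $l$ with set $B_{l+1}$, the expression (A.1) equals $-(1+o(1))h^{s+\delta_{l+1}}$ along the sequence. The corresponding value of our label is at least $-o(h^{s+\delta_{l+1}})$. This contradicts minimality.

Write $\delta(s)=\delta_1$. All offsets in the layer are $O(h^{s+\delta(s)})$. Its minimum is $s\sum_ix_i+O(h^{s+\delta(s)})$, uniformly for $x\ge0$.

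*Step 2: gluing.* By Cousin's lemma [15], there are points $t=b_0<\dots<b_m=t+1$ and tags $s_j$ with
$$s_j\in[b_{j-1},b_j]\subset(s_j-\delta(s_j),\,s_j+\delta(s_j)).$$
Merging intervals with equal tags, we may assume $s_1<\dots<s_m$. Subtract $\sum_{1\le l<j}h^{b_l}$ from every label in the layer of $s_j$, and take the union of these layers. All offsets are $o(h^t)$.

The minima $\mathcal F_j$ of the shifted layers satisfy
$$\mathcal F_{j+1}-\mathcal F_j=(s_{j+1}-s_j)\sum_ix_i-(1+o(1))h^{b_j}.$$
Along a sequence $x=h^{p'}$ with $p'\to p$, we have $\sum_ix_i=h^{\min_ip_i+o(1)}$. So a label of layer $j$ can be active at $p\in[t,1]^d$ only if $b_{j-1}\le\min_ip_i\le b_j$. Step 1 then applies. ∎

*Proof of Proposition 5.* Rescaling $w$ changes only $K$, so assume $w_i\le1$. Let $\mathcal V$ consist of the coordinate vectors and all differences of complexes. Apply Lemma 9 with $d=N$, $t=0$ and
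$$E(\zeta)=\min\Big(\big\{\tfrac12\big\}\cup\Big\{\frac{|\zeta\cdot v|}{2|v|_1}:v\in\mathcal V,\ \zeta\cdot v\ne0\Big\}\Big).$$
Let $\mathcal F$ be the minimum of the resulting labels.

By compactness, for all small $h$, each label that is minimal at $x=h^p$ with $p\in[0,1]^N$ satisfies $|p-\zeta|_\infty<E(\zeta)$. There are finitely many slopes. So there is $\gamma>0$, independent of $h$, such that for such a label
$$v\in\mathcal V,\ \zeta\cdot v>0\quad\Longrightarrow\quad p\cdot v\ge\gamma.\tag{A.2}$$

Suppose that $w(t)\in[h,1]^N$, and let $\zeta$ be the slope of a label that is minimal at $w(t)$. Consider a reaction $r$ with $\zeta\cdot y_r'<\zeta\cdot y_r$. A directed path from $y_r'$ back to $y_r$ contains a reaction $e$ with
$$\zeta\cdot y_e<\zeta\cdot y_r\le\zeta\cdot y_e'.$$
By (A.2), $w^{y_r}\le h^\gamma w^{y_e}$. Thus the negative terms in $\zeta\cdot\dot w$ have total size at most $CK^2h^\gamma$ times the sum of the positive terms. For small $h$ this gives $\zeta\cdot\dot w\ge0$. Hence $\mathcal F(w(t))$ is nondecreasing as long as $w(t)\in[h,1]^N$.

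Fix such an $h$, so small that also $w_i(0)>h^{\min(\gamma,1/2)}$ for all $i$. By (A.2) for the coordinate vectors, a label that is minimal at $w(0)$ has slope zero. This constant label bounds $\mathcal F$ from above and equals $\mathcal F(w(0))$. It therefore stays minimal as long as $w(t)\in[h,1]^N$.

Since $E(0)=\frac12$, this forces $w_i(t)>h^{1/2}$ for all $i$. By continuity, $w$ never leaves $[h,1]^N$. ∎
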